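\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Singular SDEs with random coefficients]{Sharp well-posedness for singular SDEs with random coefficients and applications}
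\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multidimensional SDEs whose drift is only bounded measurable or H\"older in space and whose coefficients are random, possibly depending on the driving Brownian motion. Regularisation by noise can fail for such equations. We prove that the Zvonkin--Veretennikov theorem holds, on any filtration and with no Malliavin differentiability, as soon as the coefficients can be forecast a time $h$ ahead with error $O(h^{1/2})$. For an $\alpha$-H\"older drift, an error $O(h^{(1-\alpha)/2})$ on the diffusion matrix is enough. Neither exponent can be lowered. We apply the result to ODEs perturbed by general martingales and to stochastic continuity equations with random velocity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the SDE
\begin{equation}\label{eq:sde}
\mathrm dX_t=[b_t(X_t)+\ell_t(X_t)]\dd t+\sigma_t(X_t)\dd W_t,\qquad t\in[0,T],
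\end{equation}
in $\R^d$, when all its coefficients are random. We are given a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions and a $d'$-dimensional $(\cF_t)$-Brownian motion $W$. The fields $b,\ell,\sigma$ are progressively measurable. The fields $\ell$ and $\sigma$ will be Lipschitz in space and $a=\sigma\sigma^*$ will be elliptic, whereas $b$ is only H\"older continuous, or only bounded.

For deterministic coefficients, \eqref{eq:sde} is well-posed by the theorems of Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. For random ones it need not be, because a drift of the form $\psi(x-W_t)$ cancels the noise. Flandoli, Gubinelli and Priola \cite{FGP} discuss random drifts among their open questions, as a first obstacle on the way to nonlinear transport equations. The problem is to find out what dependence on $\omega$ can be allowed. We answer it in terms of how accurately the coefficients can be forecast a short time ahead.

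Call a random field \emph{$h$-delayed} if it is progressively measurable for the filtration $(\cF_{(t-h)^+})_t$. Let $\|\cdot\|_0$ be the supremum norm on bounded Borel functions and, for $\alpha\in(0,1)$, let $\|\cdot\|_\alpha$ be the usual $C^\alpha$ norm. Let $\cS_K$ be the set of symmetric $d\times d$ matrices with spectrum in $[K^{-1},K]$.

\begin{assumption}\label{ass}
For some $K\ge1$, $m\in(1,2)$ and $0\le\beta\le\alpha<1$:
\begin{itemize}
\item[$(\cH^0)$] For all $(\omega,t)$, we have $\|b_t\|_\alpha\le K$, the maps $\ell_t,\sigma_t$ are bounded by $K$ and $K$-Lipschitz, and $a_t$ takes values in $\cS_K$.
\item[$(\cH^b)$] For each $h\in(0,1]$ there is an $h$-delayed field $b^h$ with $\|b^h_t\|_\alpha\le K$ and
\[
\Big(\E\int_0^T\|b_t-b^h_t\|_\beta^m\dd t\Big)^{1/m}\le Kh^{(1-\beta)/2}.
\]
\item[$(\cH^a)$] For each $h\in(0,1]$ there is an $h$-delayed field $a^h$ with values in $\cS_K$ and
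\[
\Big(\E\int_0^T\|a_t-a^h_t\|_0^m\dd t\Big)^{1/m}\le Kh^{(1-\alpha)/2}.
\]
\end{itemize}
\end{assumption}

We refer to $b^h$ and $a^h$ as \emph{forecasts}. A deterministic field is its own forecast, however irregular it is in time. Other natural choices are $b^h_t=b_{(t-h)^+}$ and $b^h_t=\E[b_t|\cF_{(t-h)^+}]$. Thus the case $\alpha=\beta=0$ includes every bounded adapted drift which is $1/2$-H\"older in time as a map into $L^m(\Omega;\|\cdot\|_0)$, with no regularity in space. No forecast of $\ell$ is required.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $\cF_0$-measurable $X_0$, equation \eqref{eq:sde} has exactly one continuous adapted solution. Moreover, there is $C=C(d,T,K,m,\alpha,\beta)$ with the following property. If $\eps,\theta\in(0,1)$ and two solutions satisfy $\|X_0-Y_0\|_{L^2(\Omega)}\le\eps$, then
\begin{equation}\label{eq:stab}
\PP\Big(\sup_{t\le T}|X_t-Y_t|>\eps^\theta\Big)\le C\Big(|\log\theta|^{1-m}+\frac1{\theta|\log\eps|}\Big).
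\end{equation}
\end{theorem}

The solution lives on the given space and is adapted to the given filtration. In particular it is a strong solution when the filtration is generated by $(X_0,W)$. The theorem holds at the critical exponents, as the next result shows.

\begin{theorem}\label{thm:sharp}
Let $0\le\beta\le\alpha<1$, $d=d'\ge1$, $\ell=0$ and $X_0=0$. In each of the following two situations there are a filtered space and coefficients satisfying $(\cH^0)$ for which \eqref{eq:sde} has two distinct adapted solutions.
\begin{itemize}
\item[i)] $\sigma$ is the identity, and $(\cH^b)$ holds with $Kh^{(1-\beta)/2}$ replaced by $K_\gamma h^\gamma$, for every $\gamma<(1-\beta)/2$.
\item[ii)] $b$ is deterministic and independent of time, $\sigma$ is independent of $x$, and
\[
\|\sigma_t-\sigma_s\|_{L^q(\Omega)}\le K_{q,\gamma}|t-s|^\gamma\qquad\text{for all }q<\infty\text{ and }\gamma<(1-\alpha)/2 .
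\]
\end{itemize}
\end{theorem}

The theory for deterministic coefficients is extensive, see for instance \cite{KR,Zh11}. Its restriction to drifts of nonnegative regularity was recently shown to be necessary for pathwise uniqueness \cite{HR}. Much less is known for random coefficients. Duboscq and R\'eveillac \cite{DR} extended the It\^o--Tanaka trick to Malliavin differentiable fields. In dimension one, Menoukeu-Pamen and Tangpi \cite{MT} treated the sum of a deterministic measurable drift and a regular random one, and Holden, Karlsen and Pang \cite{HKP} treated random drifts with a one-sided gradient bound. The closest result is due to Zhao \cite[Theorem 1.1]{Zhao}. On a Brownian filtration, he proves well-posedness for a H\"older drift and a Lipschitz elliptic diffusion whose Malliavin derivatives are H\"older in space with high moments. Theorem \ref{thm:main} contains his theorem, see Section \ref{sec:malliavin}. It removes the continuity of the drift, the Malliavin differentiability and the restriction on the filtration. It also admits diffusion coefficients that are rougher in time than Brownian motion. Part i) of Theorem \ref{thm:sharp} is a variant of the known example (see \cite{FGP} and \cite[Example 1]{Zhao}). Part ii) shows a different obstruction: the volatility can resonate with a fixed deterministic drift.

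Theorem \ref{thm:main} will follow from a stability estimate against an arbitrary It\^o perturbation of the equation, Proposition \ref{prop:general}. The difficulty is that the Zvonkin transform at time $t$ depends on the coefficients after $t$. In \cite{DR,Zhao} it is made adapted through a backward stochastic PDE. We instead solve ordinary Kolmogorov equations in which the coefficients are replaced by forecasts, accurate for the near future and coarse for the distant future, and we revise these forecasts along a dyadic grid. The transform jumps at each revision. Under Assumption \ref{ass}, each dyadic level contributes a bounded amount to the total Lipschitz size of the jumps. Resolving a distance $\delta$ takes $O(|\log\delta|)$ levels, so the equation behaves as if its coefficients were log-Lipschitz.

Several ingredients come from earlier work. Freezing a volatility at a slightly earlier time is the device of \cite{FP,DF} for proving existence of densities, and conditioning at all dyadic scales underlies stochastic sewing \cite{Le}. We combine maximal functions with Krylov's estimate as in \cite{Zh11}, and we estimate the logarithm of the distance between solutions in the spirit of \cite{CD}. The formulation \eqref{eq:pert} of the perturbed equation, and the idea of restarting the comparison at stopping times, are taken from \cite{GL}.

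\begin{remark}
Three comments on the scope of the results.
\begin{itemize}
\item[a)] For existence and uniqueness it is enough that $(\cH^b)$ and $(\cH^a)$ hold locally in space, see Corollary \ref{cor:local}.
\item[b)] Sharpness refers to the exponents. We do not claim that Assumption \ref{ass} is necessary for an individual equation to be well-posed.
\item[c)] Unbounded drifts, Sobolev diffusion coefficients and nonlinear transport equations are not treated.
\end{itemize}
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the analytic tools, including the effect of revising a forecast. The stability estimate is proved in Section \ref{sec:general} and Theorem \ref{thm:main} in Section \ref{sec:wp}. Section \ref{sec:sharp} contains the counterexamples and Section \ref{sec:appl} the applications.

\subsection*{Notations and conventions}
In Section \ref{sec:stab}, constants $C,c>0$ and those hidden in $\lesssim$ depend only on $d,T,K,m,\alpha,\beta$ and on the exponents appearing in the estimate. We use the Euclidean norm for vectors and tensors. We write $\II$ for the identity matrix, $\nabla u$ for the Jacobian matrix, and $\sa:D^2u=\sum_{ij}\sa_{ij}\partial_{ij}u$. The ball with centre $z$ and radius $\varrho$ is $B(z,\varrho)$. The norm of $L^q(\Omega\times[0,T])$ is $\|\cdot\|_{L^q_{\omega,t}}$. Suprema over $x$ of measurable fields are measurable for the completion of $\PP\otimes\mathrm dt$. A random field is called $\cF_r$-measurable if it is measurable for the product of $\cF_r$ with the Borel sets in $(t,x)$.

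\section{Stability and well-posedness}\label{sec:stab}

\subsection{Preliminaries}\label{sec:prelim}

A \emph{regular It\^o process} is an adapted process of the form
\[
\xi_t=\xi_0+\int_0^tv^\xi_s\dd s+\int_0^t\varsigma^\xi_s\dd W_s,\qquad |v^\xi|\le2K,\qquad a^\xi:=\varsigma^\xi(\varsigma^\xi)^*\in\cS_K,
\]
with progressively measurable coefficients. Every solution of \eqref{eq:sde} is one.

Throughout this subsection $I=[r,r']$ is an interval with $r'-r\le h\le1$. For $f$ defined on $I\times\R^d$ we use the scale invariant norms
\[
\tn{f}_q=\sup_{z\in\R^d}\Big(h^{-1-d/2}\int_I\int_{B(z,\sqrt h)}|f_t(x)|^q\dd x\dd t\Big)^{1/q},
\]
and we fix $p=4(d+1)$. The first lemma is a localised form of Krylov's estimate.

\begin{lemma}\label{lem:krylov}
If $\xi$ is a regular It\^o process and $f$ is an $\cF_r$-measurable field, then
\[
\E\Big[\int_I|f_t(\xi_t)|^2\dd t\,\Big|\,\cF_r\Big]\lesssim h\,\tn{f}_p^2 .
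\]
\end{lemma}

\begin{proof}
By a translation and Brownian scaling, which only decreases the drift, we may take $r=0$, $h=1$ and $\xi_0=0$. Krylov's estimate \cite[Theorem 2.3.4]{Kr80}, applied conditionally on $\cF_0$, states that
\[
\E\Big[\int_I|g_t(\xi_t)|\dd t\,\Big|\,\cF_0\Big]\lesssim\|g\|_{L^{d+1}(I\times\R^d)}
\]
for $\cF_0$-measurable $g$. Cover $\R^d$ by unit balls $B_i$ centred on a lattice. By Cauchy--Schwarz and the choice $g=|f|^4\mathbf 1_{B_i}$,
\[
\E\Big[\int_I(|f_t|^2\mathbf 1_{B_i})(\xi_t)\dd t\,\Big|\,\cF_0\Big]\lesssim\PP(\xi\text{ visits }B_i\text{ during }I\,|\,\cF_0)^{1/2}\,\tn{f}_p^2 .
\]
Since $\sup_I|\xi|$ has Gaussian tails, we can sum over $i$.
\end{proof}

As usual, this extends It\^o's formula on $I$ to $u_t(\xi_t)$, where $u$ is $\cF_r$-measurable, $u$ and $\nabla u$ are bounded and continuous, and $\partial_tu,D^2u\in L^p_{\rm loc}(I\times\R^d)$. Indeed the classical formula applies to mollifications of $u$, and Lemma \ref{lem:krylov} allows us to pass to the limit up to the exit time of any ball; compare \cite[Theorem 2.10.1]{Kr80}.

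Increments of gradients will be controlled by the local maximal function
\[
\cG_hw(x)=\sup_{0<\varrho\le2\sqrt h}\frac1{|B(x,\varrho)|}\int_{B(x,\varrho)}|D^2w|\dd y+h^{-1/2}|\nabla w(x)| .
\]
For $w\in C^1\cap W^{2,1}_{\rm loc}$ we take as version of $D^2w$ the limit of its averages over small balls, and $0$ where there is no limit. Then, for all $x$ and $y$,
\begin{equation}\label{eq:max}
|D^2w(x)|\le\cG_hw(x),\qquad|\nabla w(x)-\nabla w(y)|\lesssim|x-y|\,[\cG_hw(x)+\cG_hw(y)] .
\end{equation}
For $|x-y|\le\sqrt h$ the second bound is the standard pointwise inequality for Sobolev functions (see e.g.\ \cite[Appendix A]{CD}), which holds at all Lebesgue points of $\nabla w$. For $|x-y|>\sqrt h$ it follows from the last term in $\cG_hw$.

Given a measurable $\cS_K$-valued function $\sa$ of time alone, let $P_{t,s}$ be convolution with the centred Gaussian law of covariance $\int_t^s\sa$. For $\gamma\in[0,1)$ and $k=1,2,3$, differentiating the kernel gives
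\begin{equation}\label{eq:heat}
\|\nabla^kP_{t,s}f\|_0\lesssim(s-t)^{-(k-\gamma)/2}\|f\|_\gamma,\qquad\|\nabla P_{t,s}f\|_\gamma\lesssim(s-t)^{-1/2}\|f\|_\gamma .
\end{equation}

\begin{lemma}\label{lem:cz}
Let $q\in(1,\infty)$ and $w_t=\int_t^{r'}P_{t,s}f_s\dd s$ for $t\in I$. Then $\tn{\cG_hw}_q\lesssim\tn{f}_q$.
\end{lemma}

\begin{proof}
By scaling take $h=1$. By the Hardy--Littlewood inequality and a covering, it suffices to bound $\nabla w$ and $D^2w$ in $L^q(I\times B(z,1))$, uniformly in $z$. For the part of $f$ supported in $B(z,2)$ we use the global estimate
\[
\|\nabla w\|_{L^q(I\times\R^d)}+\|D^2w\|_{L^q(I\times\R^d)}\lesssim\|f\|_{L^q(I\times\R^d)},
\]
valid for elliptic coefficients depending measurably on time alone \cite[Chapter 4]{Kr08}. For the remaining part we use that the kernels of $\nabla P_{t,s}$ and $D^2P_{t,s}$ are bounded by $Ce^{-c|x|^2}$ when $|x|\ge1$ and $s-t\le1$.
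\end{proof}

We turn to the Zvonkin transform. A pair $(\sa,\sfb)$ on a time interval is \emph{admissible} if $\sa$ is as above and $\sfb$ is a Borel vector field with $\|\sfb_t\|_\alpha\le K$. In the next two lemmas $h_*\in(0,1]$ is a sufficiently small constant.

\begin{lemma}\label{lem:zvonkin}
Let $(\sa,\sfb)$ be admissible on $[r,t_1]$, where $t_1-r\le h_*$. The equation
\begin{equation}\label{eq:mild}
u_t=\int_t^{t_1}P_{t,s}\big[(\II+\nabla u_s)\sfb_s\big]\dd s
\end{equation}
has a unique solution with $\sup_t\|\nabla u_t\|_\alpha\le1/2$. The functions $u,\nabla u$ are bounded and continuous, $\partial_tu,D^2u\in L^q_{\rm loc}$ for all $q<\infty$, and
\begin{equation}\label{eq:pde}
\partial_tu+\tfrac12\sa:D^2u+(\II+\nabla u)\sfb=0,\qquad u_{t_1}=0 .
\end{equation}
If $(\sa,\sfb)$ is random and $\cF_r$-measurable, so is $u$.
\end{lemma}

\begin{proof}
By the second bound in \eqref{eq:heat}, the right side of \eqref{eq:mild} is an affine map of $u$ whose constant and linear parts have size at most $C\sqrt{h_*}$ for the seminorm $\sup_t\|\nabla u_t\|_\alpha$. Picard iteration gives existence, uniqueness and measurability. The source term in \eqref{eq:mild} is bounded, so the remaining claims follow from Lemma \ref{lem:cz} and the parabolic Sobolev embedding.
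\end{proof}

The last lemma measures how the solution changes when the coefficients are revised on an initial part of the time interval.

\begin{lemma}\label{lem:update}
Let $r<r'\le t_1\le r+h_*$ and $r'-r\le h\le h_*$. Let $(\sa,\sfb)$ and $(\hat\sa,\hat\sfb)$ be admissible on $[r,t_1]$ and equal on $(r',t_1)$. Let $u,\hat u$ be the corresponding solutions. Then $w=u-\hat u$ vanishes on $[r',t_1]$, and with $I=[r,r']$,
\begin{align}
\|\nabla w_r\|_0&\lesssim\int_I\Big[\frac{\|\sfb_s-\hat\sfb_s\|_\beta}{(s-r)^{(1-\beta)/2}}+\frac{|\sa_s-\hat\sa_s|}{(s-r)^{(1-\alpha)/2}}\Big]\dd s,\label{eq:jump}\\
\tn{\cG_hw}_p&\lesssim(1+|\log h|)\Big(\frac1h\int_I\big[\|\sfb_s-\hat\sfb_s\|_\beta+|\sa_s-\hat\sa_s|\big]\dd s\Big)^{1/(2p)} .\label{eq:hess}
\end{align}
\end{lemma}

\begin{proof}
The first claim is uniqueness in Lemma \ref{lem:zvonkin}. Subtracting the two equations \eqref{eq:pde} and using Duhamel's formula, we get for $t\in I$
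\begin{equation}\label{eq:w}
w_t=\int_t^{r'}P_{t,s}[F_s+\nabla w_s\,\sfb_s]\dd s,\qquad F=(\II+\nabla\hat u)(\sfb-\hat\sfb)+\tfrac12(\sa-\hat\sa):D^2\hat u .
\end{equation}
Write $\hat u_s=\int_s^{t_1}\hat P_{s,s'}\hat f_{s'}\dd s'$, where $\|\hat f_{s'}\|_\alpha\lesssim1$. The operator $P_{t,s}\hat P_{s,s'}$ is the Gaussian convolution on $[t,s']$ associated with the concatenation of $\sa$ and $\hat\sa$. Hence \eqref{eq:heat} and $\alpha<1$ give
\[
\|\nabla P_{t,s}D^2\hat u_s\|_0\lesssim\int_s^{t_1}(s'-t)^{-(3-\alpha)/2}\dd s'\lesssim(s-t)^{-(1-\alpha)/2}.
\]
Since $\beta\le\alpha$, the first term of $F_s$ has $\|\cdot\|_\beta$ norm at most $C\|\sfb_s-\hat\sfb_s\|_\beta$. Let $\Psi(t)$ be the right side of \eqref{eq:jump} with $r$ replaced by $t$. We have shown that the bounded function $y(t)=\|\nabla w_t\|_0$ satisfies
\[
y\le C\Psi+C\mathcal Vy,\qquad\mathcal Vy(t):=\int_t^{r'}(s-t)^{-1/2}y(s)\dd s .
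\]
For $\gamma\in[0,1/2]$ we have $\int_0^t(t-s)^{-1/2}s^{-\gamma}\dd s\le\pi t^{1/2-\gamma}$. Therefore $C\mathcal V\Psi\le\Psi/2$ and $C\mathcal V1\le1/2$ if $h_*$ is small. Iterating the inequality yields $y\le2C\Psi$, which proves \eqref{eq:jump}.

For $t\in I$, split the integral defining $\hat u_t$ at time $r'$. By Lemma \ref{lem:cz}, the Hessian of the first part has $\tn{\cdot}_{2p}$ norm at most $C$. By \eqref{eq:heat}, the Hessian of the second part is bounded by $C|\log(r'-t)|$. Thus $\tn{D^2\hat u}_{2p}\lesssim1+|\log h|$. The differences of the coefficients are bounded, so H\"older's inequality shows that $\tn{F}_p$ is at most a constant times the right side of \eqref{eq:hess}. Finally, Lemma \ref{lem:cz} applied to \eqref{eq:w} shows that $\tn{\cG_hw}_p$ is finite and
\[
\tn{\cG_hw}_p\le C\tn{F}_p+C\tn{\nabla w}_p\le C\tn{F}_p+C\sqrt h\,\tn{\cG_hw}_p .
\]
The last term is absorbed when $h_*$ is small.
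\end{proof}

\subsection{A general stability estimate}\label{sec:general}

Let Assumption \ref{ass} hold and let $X$ be a solution of \eqref{eq:sde}. We compare it with an arbitrary regular It\^o process $Y$, which we write as
\begin{equation}\label{eq:pert}
\mathrm dY_t=[b_t(Y_t)+\ell_t(Y_t)+R^1_t]\dd t+[\sigma_t(Y_t)+R^2_t]\dd W_t .
\end{equation}
Set $R=|R^1|+|R^2|$, $Z=X-Y$ and $Z^*_t=\sup_{s\le t}|Z_s|$.

\begin{proposition}\label{prop:general}
Let $\eps,\theta\in(0,1)$. If $\|Z_0\|_{L^2(\Omega)}\le\eps$ and $\|R\|_{L^2_{\omega,t}}\le\eps$, then \eqref{eq:stab} holds.
\end{proposition}

The main step shows that, over a short time, the distance is unlikely to grow by more than a small power of its inverse.

\begin{lemma}\label{lem:growth}
Let $h_0\in(0,h_*]$ and $\delta\in(0,1)$, and assume $\|R\|_{L^2_{\omega,t}}\le\delta$. Put $Q_t=Z^*_t+\delta$. Then
\[
\PP\big(Q_t>\delta^{-1/4}Q_s\ \text{for some }s,t\in[0,T]\text{ with }0\le t-s\le h_0\big)\lesssim h_0^{m-1}+|\log\delta|^{-1}.
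\]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is smaller than any given constant.

\smallskip\noindent\emph{Step 1: forecasts and choice of the grid.}
We regard the diffusion matrix of $X$ as a function of time alone, by setting
\[
A_t=a_t(X_t),\qquad A^h_t=a^h_t(X_{(t-h)^+}).
\]
The process $A^h$ is $h$-delayed and $\cS_K$-valued, and
\[
|A_t-A^h_t|\le\|a_t-a^h_t\|_0+C|X_t-X_{(t-h)^+}| .
\]
Let $h_j=2^{-j}h_0$ and $\nu=(1-\alpha)/2$. The errors $e_j(t)=\|b_t-b^{h_j}_t\|_\beta$ and $\bar e_j(t)=|A_t-A^{h_j}_t|$ are bounded by a constant and satisfy
\begin{equation}\label{eq:err}
\|e_j\|_{L^m_{\omega,t}}\lesssim h_j^{(1-\beta)/2}\le h_j^\nu,\qquad\|\bar e_j\|_{L^m_{\omega,t}}\lesssim h_j^{\nu}.
\end{equation}
Take $N=\lceil2\nu^{-1}\log_2(1/\delta)\rceil$, so that $h_N^\nu\le\delta^2$. Since the errors are bounded, \eqref{eq:err} gives
\begin{equation}\label{eq:rho}
\|\rho\|_{L^2_{\omega,t}}\lesssim\delta,\qquad\text{where }\rho:=e_N+\bar e_N+R .
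\end{equation}

For a shift $s_0\in[0,h_0)$, let $\lambda_j(s)\in[0,h_j)$ be the remainder of $s-s_0$ modulo $h_j$. Define
\[
\kappa_s=\sum_{j=1}^N\Big[\frac{e_j(s)+e_{j-1}(s)}{\lambda_j(s)^{(1-\beta)/2}}+\frac{\bar e_j(s)+\bar e_{j-1}(s)}{\lambda_j(s)^{(1-\alpha)/2}}\Big].
\]
If $s_0$ is chosen uniformly, then $\lambda_j(s)$ is uniform on $[0,h_j)$ for each $s$. As $m<2$, the mean of $\lambda_j(s)^{-m\gamma}$ is at most $Ch_j^{-m\gamma}$ for $\gamma\in[0,1/2]$. By \eqref{eq:err}, each of the $N$ summands is bounded in $L^m$ with respect to $(s_0,\omega,s)$. We can therefore fix a deterministic $s_0$ such that
\begin{equation}\label{eq:kappa}
\|\kappa\|_{L^m_{\omega,t}}\lesssim N\lesssim|\log\delta| .
\end{equation}

For $0\le j\le N$, the \emph{blocks of level $j$} are the nonempty sets
\[
[0,T)\cap[s_0+ih_j,\,s_0+(i+1)h_j),\qquad i\in\mathbb Z .
\]
A block $I$ of level $j\ge1$ is contained in a unique block $\hat I$ of level $j-1$.

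\smallskip\noindent\emph{Step 2: the transform.}
Fix a block $J=[t_0,t_1)$ of level $0$. To each block $I=[r,r')\subset J$, of level $j$ say, we attach an admissible pair on $[r,t_1)$, by induction on $j$. On $I$ it equals $(A^{h_j},b^{h_j})$. If $j\ge1$, on $[r',t_1)$ it equals the pair attached to $\hat I$. This pair is $\cF_r$-measurable, because $r'-h_j\le r$ and $\hat I$ starts no later than $r$.

Let $u^I$ be the corresponding solution from Lemma \ref{lem:zvonkin}. Put $w^J=u^J$, and $w^I=u^I-u^{\hat I}$ for blocks of level $j\ge1$. Each $w^I$ is $\cF_r$-measurable and vanishes at the right endpoint of $I$. Define
\[
U_t=\sum_{I\ni t}w^I_t\quad(t\in J),\qquad U_{t_1}=0,
\]
where the sum has one block of each level. The sum telescopes, so $U=u^I$ on every block $I$ of level $N$. In particular $\|\nabla U_t\|_0\le1/2$.

The jump of $U$ at a time $r\in(t_0,t_1)$ is the sum of $w^I_r$ over the blocks starting at $r$, and there is no jump at $t_1$. On a block of level $j$ starting at $r>t_0$ we have $\lambda_j(s)=s-r$. Hence \eqref{eq:jump} gives
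\begin{equation}\label{eq:S}
S_J:=\sum_{I=[r,r')\subset J,\ r>t_0}\|\nabla w^I_r\|_0\lesssim\int_J\kappa_s\dd s .
\end{equation}

Carry out this construction in every block of level $0$. For $t$ in a block $I$ of level $j$, put
\[
g^j_t=\cG_{h_j}w^I_t(X_t)+\cG_{h_j}w^I_t(Y_t),\qquad\text{and let }g=\sum_{j=0}^Ng^j .
\]
There are at most $(T+2)/h_j$ blocks of level $j$. Lemmas \ref{lem:krylov} and \ref{lem:cz} give $\|g^0\|_{L^2_{\omega,t}}\lesssim1$. For $j\ge1$ write $E_j=e_j+e_{j-1}+\bar e_j+\bar e_{j-1}$. Lemma \ref{lem:krylov}, \eqref{eq:hess}, Jensen's inequality and \eqref{eq:err} give
\[
\|g^j\|_{L^2_{\omega,t}}^2\lesssim(1+|\log h_j|)^2\sum_{I\text{ of level }j}h_j\,\E\Big(\frac1{h_j}\int_IE_j\dd s\Big)^{1/p}\lesssim(1+|\log h_j|)^2h_j^{\nu/p}.
\]
Summing the square roots, we get $\|g\|_{L^2_{\omega,t}}\lesssim1$, uniformly in $h_0$ and $N$. Together with \eqref{eq:rho}, this shows
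\begin{equation}\label{eq:Lambda}
\E\int_0^T\Lambda_t\dd t\lesssim1,\qquad\text{where }\Lambda:=1+g^2+\delta^{-2}\rho^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the transformed difference.}
For $t\in[t_0,t_1]$ set $\tilde Z_t=Z_t+U_t(X_t)-U_t(Y_t)$, so that
\[
\tfrac12|Z|\le|\tilde Z|\le\tfrac32|Z| .
\]
On a block of level $N$, It\^o's formula and \eqref{eq:pde} give, for $\xi\in\{X,Y\}$,
\begin{align*}
\mathrm d\big(\xi+U(\xi)\big)={}&\Big[(\II+\nabla U(\xi))\big(v^\xi-b^{h_N}(\xi)\big)+\tfrac12(a^\xi-A^{h_N}):D^2U(\xi)\Big]\dd t\\
&+(\II+\nabla U(\xi))\,\varsigma^\xi\dd W .
\end{align*}
For both choices of $\xi$, condition $(\cH^0)$ implies
\[
|v^\xi-b^{h_N}(\xi)-\ell(X)|+|a^\xi-A^{h_N}|+|\varsigma^\xi-\sigma(X)|\lesssim|Z|+\rho .
\]
By \eqref{eq:max}, for almost every $t$ we have $|D^2U(\xi)|\le g$ and $|\nabla U(X)-\nabla U(Y)|\lesssim g|Z|$. Subtracting the two formulas, we find that between its jumps $\mathrm d\tilde Z=\Gamma\dd t+\Sigma\dd W$, with
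\[
|\Gamma|\lesssim(1+g)(|Z|+\rho),\qquad|\Sigma|\lesssim(1+g)|Z|+\rho .
\]
Since $|Z|\le Q$ and $\delta\le Q$, we conclude that
\begin{equation}\label{eq:coef}
|\Gamma|\lesssim\Lambda Q,\qquad|\Sigma|^2\lesssim\Lambda Q^2,\qquad|\tilde Z_r-\tilde Z_{r-}|\le Q_r\sum_{I\text{ starting at }r}\|\nabla w^I_r\|_0 .
\end{equation}

\smallskip\noindent\emph{Step 4: counting the scales crossed.}
Let $n_J=\lfloor\log_8(Q_{t_1}/Q_{t_0})\rfloor$ and
\[
\tau_i=\inf\{t\ge t_0:Q_t\ge8^iQ_{t_0}\}\wedge t_1,\qquad M_i=Q_{\tau_i}^{-1}\int_{\tau_i}^{\tau_{i+1}}\Sigma\dd W .
\]
On $[\tau_i,\tau_{i+1}]$ we have $Q\le8Q_{\tau_i}$. By It\^o's isometry and \eqref{eq:coef},
\[
\E\sum_{i\ge0}|M_i|^2\lesssim\E\int_J\Lambda\dd t .
\]
Let $i<n_J$. At time $\tau_{i+1}$ the process $|Z|$ equals its running maximum, so $|Z_{\tau_{i+1}}|=8Q_{\tau_i}-\delta\ge7Q_{\tau_i}$. Consequently
\[
|\tilde Z_{\tau_{i+1}}-\tilde Z_{\tau_i}|\ge\tfrac72Q_{\tau_i}-\tfrac32Q_{\tau_i}=2Q_{\tau_i}.
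\]
So either $|M_i|\ge1$, or the drift and the jumps of $\tilde Z$ on $(\tau_i,\tau_{i+1}]$ have total size at least $Q_{\tau_i}$. Summing over $i<n_J$ and using \eqref{eq:coef}, we obtain
\[
n_J\le8S_J+\zeta_J,\qquad\zeta_J:=C\int_J\Lambda\dd t+\sum_{i\ge0}|M_i|^2 .
\]
By \eqref{eq:Lambda}, $\E\sum_J\zeta_J\lesssim1$.

An interval of length at most $h_0$ is covered by the closures of at most two blocks of level $0$, and $Q$ is nondecreasing. On the event in the statement, some $J$ therefore has $Q_{t_1}>\delta^{-1/8}Q_{t_0}$. For small $\delta$ this forces $n_J\ge|\log\delta|/20$. By \eqref{eq:S}, either $\sum_J\zeta_J\ge c|\log\delta|$, or $\int_J\kappa\ge c|\log\delta|$ for some $J$. The first event has probability at most $C/|\log\delta|$. By the inequalities of Markov and H\"older and by \eqref{eq:kappa}, the second has probability at most
\[
(c|\log\delta|)^{-m}\,h_0^{m-1}\sum_J\E\int_J\kappa_s^m\dd s\lesssim h_0^{m-1}.\qedhere
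\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Put $\eta=\eps^\theta$ and let $k$ be the largest integer with $2\cdot4^k\theta\le1$. We may assume that $\eta\le1/16$ and $k\ge\max(1,T/h_*)$. Otherwise the right side of \eqref{eq:stab} exceeds $1$ once $C$ is large.

Let $\delta_i=\eta^{2^i}$ for $0\le i\le2k$. Then $\eps\le\delta_{2k}^2$, so
\[
\PP(|Z_0|>\delta_{2k})\le\eps\le\eta\le|\log\eta|^{-1}.
\]
Moreover, Lemma \ref{lem:growth} applies with $h_0=T/k$ and $\delta=\delta_i$ for each $i$. Let $\Omega_i$ be the event appearing there.

Suppose that $|Z_0|\le\delta_{2k}$ and $Z^*_T>\eta$, and let $T_i$ be the first time at which $Z^*=\delta_i$. Then $0\le T_{2k}\le\dots\le T_0\le T$. So at least $k$ of the indices $i\in\{1,\dots,2k\}$ satisfy $T_{i-1}-T_i\le T/k$. For each of them $\Omega_i$ occurs, because
\[
Z^*_{T_{i-1}}+\delta_i>\delta_i^{1/2}\ge2\delta_i^{3/4}=\delta_i^{-1/4}(Z^*_{T_i}+\delta_i).
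\]
Hence
\[
\PP(Z^*_T>\eta)\le|\log\eta|^{-1}+\frac1k\sum_{i=1}^{2k}\PP(\Omega_i)\lesssim k^{1-m}+|\log\eta|^{-1}.
\]
Since $k\ge c|\log\theta|$, this is \eqref{eq:stab}.
\end{proof}

\subsection{Existence and uniqueness}\label{sec:wp}

Letting first $\eps\to0$ and then $\theta\to0$ in Proposition \ref{prop:general} gives the following. If $Z_0$ and $R$ tend to $0$ in $L^2$, while the constants in Assumption \ref{ass} stay fixed, then $Z^*_T\to0$ in probability.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:stab} and uniqueness are the case $R=0$.

For existence, let $\chi_n$ be standard mollifiers in space and $b^{(n)}=b*\chi_n$. The triple $(b^{(n)},\ell,\sigma)$ satisfies Assumption \ref{ass} with the same constants and with forecasts $b^h*\chi_n$. We claim that
\begin{equation}\label{eq:moll}
\lim_{n\to\infty}\ \sup_\xi\ \E\int_0^T|b^{(n)}_t-b_t|^2(\xi_t)\dd t=0,
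\end{equation}
where the supremum is over regular It\^o processes with $\xi_0=X_0$. Indeed, for any $h$ and $L$,
\[
|b^{(n)}_t-b_t|\le2\|b_t-b^h_t\|_0+2K\mathbf 1_{\{|x|>L\}}+f^n_t,\qquad f^n:=\mathbf 1_{\{|x|\le L\}}|b^h*\chi_n-b^h| .
\]
The contributions of the first two terms are small, uniformly in $\xi$, when $h$ is small and $L$ is large. For the third, cut $[0,T]$ into intervals $[r,r']$ of length at most $h$. On each of them $f^n$ is $\cF_r$-measurable, and $\tn{f^n}_p\to0$ boundedly for every $\omega$. Lemma \ref{lem:krylov} then gives \eqref{eq:moll}.

By It\^o's theorem for random Lipschitz coefficients, the equation with $b^{(n)}$ in place of $b$ has a solution $X^n$ starting from $X_0$. Compare $X^n$ with $Y=X^{n'}$. Here $R^1=(b^{(n')}-b^{(n)})(X^{n'})$ and $R^2=0$. By \eqref{eq:moll} and Proposition \ref{prop:general}, the sequence $X^n$ is Cauchy in probability for the uniform norm. Let $X$ be its continuous adapted limit.

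We have $\int\sigma(X^n)\dd W\to\int\sigma(X)\dd W$ uniformly in probability. Hence $X-\int\sigma(X)\dd W$ is $2K$-Lipschitz in time, and $X$ is a regular It\^o process. For fixed $n_0$, continuity of $b^{(n_0)}$ gives $\int b^{(n_0)}(X^n)\dd t\to\int b^{(n_0)}(X)\dd t$. Applying \eqref{eq:moll} to $X^n$ and to $X$, and letting $n_0\to\infty$, we get $\int b^{(n)}(X^n)\dd t\to\int b(X)\dd t$. The term with $\ell$ converges by continuity. So $X$ solves \eqref{eq:sde}.
\end{proof}

Let $\pi_L$ be the projection of $\R^d$ onto the closed ball of radius $L$ centred at $0$.

\begin{corollary}\label{cor:local}
Assume $(\cH^0)$. Suppose that, for every $L$, the coefficients composed with $\pi_L$ satisfy $(\cH^b)$ and $(\cH^a)$ with a constant depending on $L$. Then \eqref{eq:sde} has exactly one continuous adapted solution for each $\cF_0$-measurable $X_0$.
\end{corollary}

\begin{proof}
Let $X^L$ be the solution for the composed coefficients. Let $Y$ start from $X_0$ and solve \eqref{eq:sde} up to its exit time $\tau$ from $B(0,L)$. Continue $Y$ after $\tau$ by solving the composed equation with mollified drift. By \eqref{eq:moll}, the remainder $R$ of the continued process tends to $0$ in $L^2_{\omega,t}$ as the mollification is removed. Proposition \ref{prop:general} gives $Y=X^L$ on $[0,\tau]$. This proves uniqueness, and shows that the $X^L$ are consistent. By $(\cH^0)$ their suprema are bounded in probability uniformly in $L$, so they patch together to a solution on $[0,T]$.
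\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

It suffices to prove Theorem \ref{thm:sharp} for $d=1$, since we can append independent Brownian coordinates.

\subsection{The drift}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part i)]
Let $\psi(z)=z\log^2z$ on $(0,e^{-2}]$, extended continuously by constants to $\R$. Set $b_t(x)=\psi(x-W_t)$ and $b^h_t=b_{(t-h)^+}$. The function $\psi$ is bounded and $\theta$-H\"older for every $\theta<1$. For $\beta<\theta<1$ we therefore have
\[
\|b_t-b^h_t\|_\beta\le C_\theta|W_t-W_{(t-h)^+}|^{\theta-\beta},
\]
which gives the stated forecast error. The ODE $\dot z=\psi(z)$, $z_0=0$ has the zero solution and a solution equal to $e^{-1/t}$ for $t\le1/2$. For both, $W+z$ solves \eqref{eq:sde}.
\end{proof}

\subsection{The diffusion coefficient}

Two solutions $X,Y$ with the same additive noise separate at speed $b(Y)-b(X)$. We shall let the volatility slow them down slightly at the places where this speed is positive. One frequency of $b$ is exploited at a time, on time intervals shrinking to $0$, an arrangement familiar from Depauw's example \cite{De}.

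\begin{proof}[Proof of Theorem \ref{thm:sharp}, part ii)]
Constants in this proof depend only on $\alpha$.

\smallskip\noindent\emph{Step 1: the coefficients.}
Let $q_j=j^{-2}2^{-\alpha j}$ and
\[
\Phi(x)=x-\sum_{j\ge2}4^{-j}q_j\cos(2^jx),\qquad\varphi(x)=\Phi''(x)=\sum_{j\ge2}q_j\cos(2^jx),\qquad b=-\frac{\varphi}{2\Phi'} .
\]
Then $\Phi\in C^2$, $|\varphi|\le1$ and $|\Phi'(x)-1|\le\min(1/8,|x|)$. The functions $\varphi$ and $b$ are continuous and have finite $\|\cdot\|_\alpha$ norm.

Let $t_n=n^{-4}$ and $I_n=[t_{n+1},t_n]$. Let $c_n\ge0$ be the symmetric tent function supported on $I_n$ with
\begin{equation}\label{eq:cn}
\tfrac14\,2^nq_n\int_{I_n}c_n(t)\dd t=2 .
\end{equation}
Then $\|c_n\|_0\lesssim n^72^{-(1-\alpha)n}$ and $\|\dot c_n\|_0\lesssim n^{12}2^{-(1-\alpha)n}$. Define
\[
\eta(t,x)=-\sum_{n\ge n_0}c_n(t)\sin(2^nx),
\]
where $n_0\ge2$ is large enough that $|\eta|\le1/2$ and $t_{n_0}\le T$. It will be increased once more in Step 3. The function $\eta$ is Lipschitz in $t$, and $\theta$-H\"older in $x$ for every $\theta<1-\alpha$.

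The equation
\[
\mathrm dX=b(X)\dd t+\sqrt{1+\eta(t,X)}\dd W,\qquad X_0=0,
\]
has bounded continuous coefficients, hence a weak solution. On its probability space put $\sigma_t=\sqrt{1+\eta(t,X_t)}$. This process has the required time regularity, and $X$ is a solution of
\begin{equation}\label{eq:add}
\mathrm dY_t=b(Y_t)\dd t+\sigma_t\dd W_t .
\end{equation}

\smallskip\noindent\emph{Step 2: the distance doubles on each interval.}
Let $n\ge n_0$, let $Y$ be any adapted solution of \eqref{eq:add} on $I_n$, and put $Z=Y-X$. Consider the events
\[
\mathcal E_j=\{2^jZ_{t_{j+1}}\in[\pi/4,\pi]\},\qquad j=n-1,\,n .
\]
We claim that
\begin{equation}\label{eq:step}
\PP(\mathcal E_n\setminus\mathcal E_{n-1})\le Cn^{-2}.
\end{equation}

Write $k=2^n$ and $\tilde Z=\Phi(Y)-\Phi(X)$. Since $\Phi'b+\varphi/2=0$, It\^o's formula gives on $I_n$
\begin{equation}\label{eq:Zt}
\mathrm d\tilde Z=\tfrac14q_nc_n\sin(kZ)\dd t+\tfrac12c_nF(X,Z)\dd t+[\Phi'(Y)-\Phi'(X)]\sigma\dd W,
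\end{equation}
where
\[
F(x,z)=-\sin(kx)[\varphi(x+z)-\varphi(x)]-\tfrac12q_n\sin(kz).
\]
Expand the products of sines and cosines. The only term that does not oscillate in $x$ cancels the last term of $F$. Also $|k-2^j|\ge\max(k,2^j)/2$ for $j\ne n$. Thus $F$ is a series of functions $\sin(\lambda x+\mu z)$ with $|\lambda|\ge k/2$ and $|\mu|\le2|\lambda|$, and the absolute values of its coefficients sum to at most $2$.

Work on $\mathcal E_n$. Let $\tau$ be the first time in $I_n$ at which $|kZ|=2\pi$, or $t_n$ if there is none. Call a process \emph{negligible} if the supremum of its modulus over $[t_{n+1},\tau]$, multiplied by $\mathbf 1_{\mathcal E_n}$, has expectation at most $Cn^{-2}$. The following four processes are negligible; all integrals start at $t_{n+1}$.
\begin{itemize}
\item[a)] $k\tilde Z-kZ$. It is bounded by $2\pi(|X|+2\pi/k)$, and $\E\sup_{t\le t_n}|X_t|\lesssim n^{-2}$.
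\item[b)] $k\int[\Phi'(Y)-\Phi'(X)]\sigma\dd W$. Up to $\tau$ the integrand, multiplied by $k$, is bounded, and $|I_n|\le n^{-4}$.
\item[c)] $k\int c_n(1-\sigma^2)F(X,Z)\dd t$. Up to $\tau$ we have $|F(X,Z)|\lesssim k^{-\alpha}$ and $|1-\sigma^2|\le\|c_n\|_0$. By \eqref{eq:cn}, the process is bounded by $Cn^2\|c_n\|_0$.
\item[d)] $k\int c_n\sigma^2F(X,Z)\dd t$. For a term of the series put $\Theta=\lambda X+\mu Z$. Its martingale part is $\lambda\int\sigma\dd W$ and its drift is bounded by $C|\lambda|$. By It\^o's formula,
\[
\frac{\lambda^2}2\int c_n\sigma^2\sin\Theta\dd t=-c_n\sin\Theta+\int\dot c_n\sin\Theta\dd t+\int c_n\cos\Theta\dd\Theta .
\]
As $\int|\dot c_n|=2\|c_n\|_0$, the right side has expected supremum at most $C|\lambda|\,\|c_n\|_0$. Using $|\lambda|\ge k/2$ and summing the series, we get the bound $C\|c_n\|_0$.
\end{itemize}
Inserting these in \eqref{eq:Zt}, we see that $y=kZ$ satisfies, up to $\tau$,
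\[
y_t=y_{t_{n+1}}+\int_{t_{n+1}}^t\tfrac14kq_nc_n(s)\sin y_s\dd s+r_t,
\]
with $r$ negligible.

Let $\bar y$ solve the same equation with $r=0$. It stays in $[\pi/4,\pi]$. By \eqref{eq:cn}, either $\bar y\equiv\pi$ or $\tan(\bar y/2)$ is multiplied by $e^2$ over $I_n$. Since $e^2\tan(\pi/8)>\tan(3\pi/8)$, we have $\bar y_{t_n}\in[3\pi/4,\pi]$.

Outside an event of probability $Cn^{-2}$ we have $|r|\le\pi/(4e^2)$ up to $\tau$. Gr\"onwall's lemma then gives $|y-\bar y|\le\pi/4$ up to $\tau$. So $\tau=t_n$ and $2^{n-1}Z_{t_n}=y_{t_n}/2\in[\pi/4,5\pi/8]$. This proves \eqref{eq:step}.

\smallskip\noindent\emph{Step 3: a second solution.}
Choose $n_0$ so that the right sides of \eqref{eq:step}, for $n\ge n_0$, sum to at most $1/2$. After subtracting $\int\sigma\dd W$, equation \eqref{eq:add} becomes, for each $\omega$, a scalar ODE with bounded continuous right side. It has a maximal solution from every initial time and point. This solution is the decreasing limit of the solutions for Lipschitz drifts that decrease strictly and uniformly to $b$. It is therefore adapted.

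Let $Y$ be the maximal solution from $0$ at time $0$. For $N\ge n_0$, let $Y^N$ be the maximal solution from $X_{t_{N+1}}+\pi2^{-N}$ at time $t_{N+1}$. Applying \eqref{eq:step} for $n=N,N-1,\dots,n_0$, we get
\[
\PP\big(Y^N_{t_{n_0}}-X_{t_{n_0}}\ge\pi2^{-n_0-1}\big)\ge\tfrac12 .
\]
By Fatou's lemma, with probability at least $1/2$ this event occurs for infinitely many $N$. For such $\omega$, the Arzel\`a--Ascoli theorem gives a subsequence along which $Y^N(\omega)$ converges to a solution starting from $0$ at time $0$ and satisfying the same inequality. By maximality, $Y_{t_{n_0}}>X_{t_{n_0}}$ with probability at least $1/2$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Martingale noise and random environments}

Regularisation of ODEs has mostly been studied for noises with a specific law, such as fractional Brownian motion, or for noises multiplied by a function of the state; see e.g.\ \cite{CG,DG}. Our results give the exact threshold for martingales about which only the time regularity of the bracket is known. Below, $\alpha\in[0,1)$, $\gamma\in(0,1]$ and $m\in(1,2)$.

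\begin{corollary}
Let $M$ be a continuous $\R^d$-valued martingale with $M_0=0$ and $\langle M\rangle_t=\int_0^tA_s\dd s$. Assume that $A$ is progressively measurable and $\cS_K$-valued, and that $\|A_t-A_s\|_{L^m(\Omega)}\le K|t-s|^\gamma$. Let $b$ be a deterministic Borel field with $\|b_t\|_\alpha\le K$. If $\alpha+2\gamma\ge1$, then
\[
X_t=x+\int_0^tb_s(X_s)\dd s+M_t
\]
has exactly one adapted solution. For every pair with $\alpha+2\gamma<1$, this fails for some such $M$ and $b$.
\end{corollary}

\begin{proof}
By L\'evy's characterisation, $W=\int A^{-1/2}\dd M$ is a Brownian motion. Apply Theorem \ref{thm:main} with $\sigma=A^{1/2}$, $b^h=b$ and $a^h_t=A_{(t-h)^+}$. The last claim is part ii) of Theorem \ref{thm:sharp}.
\end{proof}

The drift may be random too. A typical case is that of coefficients driven by an auxiliary process.

\begin{corollary}
Let $\xi$ be a progressively measurable process in a separable Banach space, with $\|\xi_t-\xi_s\|_{L^m(\Omega)}\le K|t-s|^\gamma$. Let $F,G$ be deterministic Borel maps such that
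\[
\|F_t(\cdot,y)\|_\alpha\le K,\qquad\|F_t(\cdot,y)-F_t(\cdot,y')\|_\alpha\le K|y-y'|,
\]
$G_t$ is $K$-Lipschitz in $(x,y)$, and $GG^*$ takes values in $\cS_K$. If $\alpha+2\gamma\ge1$, then
\[
\mathrm dX_t=F_t(X_t,\xi_t)\dd t+G_t(X_t,\xi_t)\dd W_t
\]
has exactly one adapted solution for each $\cF_0$-measurable $X_0$.
\end{corollary}

\begin{proof}
Take $\beta=\alpha$, and obtain the forecasts by replacing $\xi_t$ with $\xi_{(t-h)^+}$.
\end{proof}

For $\gamma=1/2$ the drift need only be measurable in $(t,x)$. The process $\xi$ can then be a square integrable L\'evy process, or any It\^o process with bounded coefficients driven by $W$ itself. In the second case $\xi$ need not be Malliavin differentiable.

\subsection{Malliavin differentiable coefficients}\label{sec:malliavin}

We check that \cite[Theorem 1.1]{Zhao} is covered. There the filtration is Brownian, $\ell=0$, and $(\cH^0)$ holds with a H\"older exponent $\gamma\in(0,1)$. In addition, the Malliavin derivatives $\mathcal D_sb_t$ and $\mathcal D_s\sigma_t$ are bounded in $C^\gamma(\R^d;L^q(\Omega))$, uniformly in $s\le t$, for some $q>2d/\gamma$. The same bound then holds for $\mathcal D_sa_t$.

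For $f\in\{b,a\}$ put $f^h_t(x)=\E[f_t(x)|\cF_{(t-h)^+}]$. To obtain an $h$-delayed version with the same bounds as $f$, take optional projections at rational points and extend by continuity. The Clark--Ocone formula reads
\[
f_t(x)-f^h_t(x)=\int_{(t-h)^+}^t\E[\mathcal D_sf_t(x)|\cF_s]\dd W_s .
\]
By the Burkholder--Davis--Gundy inequality, $f_t-f^h_t$ has norm at most $C\sqrt h$ in $C^\gamma(\R^d;L^q(\Omega))$. Since $q\gamma>d$, Kolmogorov's criterion gives
\[
\Big\|\sup_{|x|\le L}|f_t(x)-f^h_t(x)|\Big\|_{L^q(\Omega)}\le C_L\sqrt h .
\]
Thus Corollary \ref{cor:local} applies with $\alpha=\beta=0$.

\subsection{Stochastic continuity equations with random velocity}

We return to the transport noise of \cite{FGP}. Let $(\cF_t)$ be the augmented filtration of a $d$-dimensional Brownian motion $W$, and consider
\begin{equation}\label{eq:cont}
\mathrm d\mu_t+\operatorname{div}(b_t\mu_t)\dd t+\nabla\mu_t\circ\mathrm dW_t=0 .
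\end{equation}
A solution is a weakly continuous adapted process of probability measures such that, for all $\phi\in C_c^\infty(\R^d)$,
\[
\mathrm d\langle\mu_t,\phi\rangle=\langle\mu_t,b_t\cdot\nabla\phi+\tfrac12\Delta\phi\rangle\dd t+\langle\mu_t,\nabla\phi\rangle\cdot\mathrm dW_t .
\]

\begin{corollary}
Let $b$ be bounded and progressively measurable, and let $(\cH^b)$ hold with $\alpha=\beta=0$. For every deterministic probability measure $\mu_0$, equation \eqref{eq:cont} has exactly one solution.
\end{corollary}

\begin{proof}
For existence, enlarge $\cF_0$ by an independent variable $X_0$ with law $\mu_0$, and solve \eqref{eq:sde} with $\ell=0$ and $\sigma=\II$. By It\^o's formula, the conditional law of $X_t$ given $W$ solves \eqref{eq:cont}, see \cite[Proposition 1.2]{LSZ}.

For uniqueness we use the superposition principle of Lacker, Shkolnikov and Zhang \cite[Theorem 1.3]{LSZ}. For bounded progressively measurable $b$ on the Brownian filtration, it states the following. Given a solution $\mu$, there is an extension of the filtered space, on which $W$ is still a Brownian motion, carrying an adapted solution of $\mathrm dX=b(X)\dd t+\mathrm dW$ such that $\mu_t$ is the conditional law of $X_t$ given $W$.

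In particular $X_0$ has law $\mu_0$ and is independent of $W$. Forecasts remain forecasts on the extension. So, by Theorem \ref{thm:main} and its proof, $X_t$ is the limit in probability of $\Xi^n_t(X_0)$, where $\Xi^n$ is the pathwise flow of the equation with Lipschitz drift $b*\chi_n$. Hence, for bounded continuous $\phi$,
\[
\langle\mu_t,\phi\rangle=\lim_{n\to\infty}\int\phi(\Xi^n_t(x))\,\mu_0(\mathrm dx)\qquad\text{in }L^1(\Omega).
\]
The right side does not depend on the solution $\mu$.
\end{proof}

No condition on $\operatorname{div}b$ is needed. The exponent $1/2$ is again optimal: the Dirac masses carried by the two solutions in part i) of Theorem \ref{thm:sharp} both solve \eqref{eq:cont} with $\mu_0=\delta_0$.

\end{document}
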